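\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\dot{\mathcal H}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Lipschitz dependence for Yang-Mills]{The sharp range of Lipschitz dependence for the Yang-Mills equation in $4+1$ dimensions}
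\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the small energy Yang-Mills flow on $\R^{4+1}$ in the Coulomb gauge is Lipschitz in $\dot H^s\times\dot H^{s-1}$, uniformly in time, if and only if $0<s<1$. Previously only exponents $s<1$ close to $1$ were covered. The range $0<s<1$ is also obtained for all energies below the threshold, locally in the data. For the linearized flow on bounded time intervals it is obtained with no restriction on the energy or the topological class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a nontrivial compact semisimple Lie group, and fix an invariant inner product on its Lie algebra $\g$. A $\g$-valued connection $A$ on $\R^{4+1}$ has covariant derivatives $D_\mu=\p_\mu+[A_\mu,\cdot\,]$ and curvature $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu+[A_\mu,A_\nu]$. The Yang-Mills equation is $D^\mu F_{\mu\nu}=0$. At fixed time we write $a_j=A_j$, $\dot a_j=\p_tA_j$, $a_0=A_0$, $e_j=F_{0j}$ and $\dv_a=D^j(\cdot)_j$. The equation then reads
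\begin{equation}\label{ym}
\p_t a=e+Da_0,\qquad D_0e_j=D^lF_{lj},\qquad \dv_a e=0 .
\end{equation}
We describe the state at time $t$ either by $u(t)=(a,e)$ or by $A[t]=(a,\dot a)$, and we measure it in the spaces
\[
\HH^s=\dot H^s(\R^4)\times\dot H^{s-1}(\R^4),\qquad \|\cdot\|_s:=\|\cdot\|_{\HH^s}.
\]
The conserved energy $\|F\|_{L^2}^2$ and the norm $\|\cdot\|_1$ are both invariant under the scaling $A\mapsto\lambda A(\lambda t,\lambda x)$.

In the Coulomb gauge $\dv a=0$ the equation defines a flow $\Phi_t:A[0]\mapsto A[t]$ on pairs of divergence free fields. Let $\cB(\epsilon)$ be the set of such pairs with $\|v\|_1<\epsilon$. Our starting point is the theorem of Krieger and Tataru \cite[Theorems 1 and 2]{KT}.

\begin{theoremA}
There are $\epsilon_*>0$ and $\sigma_0<1$ so that $\Phi_t$ is defined on $\cB(\epsilon_*)$ for all $t$, with $\|\Phi_tv\|_1\lesssim\|v\|_1$. Data in $\HH^1\cap\HH^N$ give unique solutions in this space, with Lipschitz dependence locally in time. For $\sigma_0<\sigma<1$,
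\begin{equation}\label{KTlip}
\sup_t\|\Phi_tv-\Phi_tv'\|_\sigma\lesssim_\sigma\|v-v'\|_\sigma,\qquad v,v'\in\cB(\epsilon_*).
\end{equation}
\end{theoremA}

The rough solutions are constructed from \eqref{KTlip}. The exponent $\sigma_0$ is determined by an unspecified small gain in a bilinear estimate, and in \cite[Section 4]{KT} the correct range for the underlying perturbative bound is expected to be $\sigma>\frac12$. Our main result identifies the exact range for \eqref{KTlip}, which turns out to be larger.

\begin{theorem}\label{t:main}
There is $\epsilon_0>0$ so that the Coulomb gauge flow has the following properties.

(i) (Lipschitz dependence) For every $0<s<1$,
\begin{equation}\label{main}
\sup_{t\in\R}\|\Phi_tv-\Phi_tv'\|_s\lesssim_s\|v-v'\|_s,\qquad v,v'\in\cB(\epsilon_0).
\end{equation}

(ii) (Sharpness) If $s\le0$ or $s\ge1$, then there are no $t\ne0$ and $0<\epsilon\le\epsilon_0$ for which $\Phi_t$ is Lipschitz in $\HH^s$ on $\cB(\epsilon)$.
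\end{theorem}

Only the difference $v-v'$ needs to belong to $\HH^s$. Taking $v'=0$ shows that all the $\HH^s$ norms with $0<s<1$ are propagated uniformly in time. If one prefers to let $\epsilon_*$ depend on $\sigma$ in Theorem A, then $\epsilon_0$ depends on $s$ in (i), and nothing else changes.

Small energy is not needed for this range of exponents. Oh and Tataru \cite{OT4} proved that topologically trivial data with energy below $2E_{GS}$, twice the ground state energy, have global solutions in the caloric gauge, with finite scattering norm $S^1$. Their Lipschitz bound also requires $\sigma$ to be close to $1$.

\begin{theorem}\label{t:caloric}
Let $0<s<1$. Let $u=(a,e)$ be $H^\infty$ data in the caloric gauge with energy $E<2E_{GS}$, and let $M$ be the $S^1$ norm of the corresponding solution. Then there is $\delta>0$ so that for any two caloric $H^\infty$ data $u',u''$ within distance $\delta$ of $u$ in $\HH^1\cap\HH^s$,
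\[
\sup_{t\in\R}\|u'(t)-u''(t)\|_s\lesssim_{s,E,M}\|u'-u''\|_s .
\]
\end{theorem}

Above the threshold, or in a nontrivial topological class, neither gauge is available in general, so we use a gauge invariant formulation. A solution of the linearized equation, see \eqref{lin}, is described at each time by the variation $z=(\alpha,\eta)$ of $(a,e)$. The pure gauge variations are
\[
\cG\phi=(D\phi,[e,\phi]).
\]
With $\Delta_a=\dv_aD$ and $\|f\|_{H^r_a}=\|(1-\Delta_a)^{r/2}f\|_{L^2}$, we set
\[
[z]_s=\inf_{\phi\ \mathrm{smooth}}\|z+\cG\phi\|_{H^s_a\times H^{s-1}_a}.
\]

\begin{theorem}\label{t:large}
For each $0<s<1$ there are $\epsilon_1,C>0$ with the following property. Let $A$ be a smooth Yang-Mills solution on $I\times\R^4$ whose energy in every unit ball is at most $\epsilon_1^2$ at all times. Then every smooth solution of the linearized equation satisfies
\[
[z(t)]_s\le Ce^{C|t-t_0|}[z(t_0)]_s,\qquad t,t_0\in I.
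\]
\end{theorem}

After rescaling, the hypothesis holds for any smooth finite energy solution on a compact time interval. For families of such solutions, the theorem says that the flow on gauge orbits is Lipschitz for the length defined by $[\,\cdot\,]_s$.

The large data results are less complete than Theorem \ref{t:main}. Theorem \ref{t:caloric} is local in the data and is stated for $H^\infty$ data, although its constant involves no higher norms. We do not prove a bound in terms of the energy alone. Theorem \ref{t:large} is not uniform in time. Also, in all three theorems we control fixed time norms, and not the dispersive norms $S^s$.

\subsection{Brief historical remarks}

In $3+1$ dimensions, global regularity is due to Eardley-Moncrief \cite{EM}, and well-posedness in the energy space to Klainerman-Machedon \cite{KM}. Small data results at critical regularity were proved by Krieger-Sterbenz \cite{KS} in high dimensions, and in $4+1$ dimensions in \cite{KT}, which builds on the Maxwell-Klein-Gordon paper \cite{KST}. The large data theory was developed by Oh-Tataru \cite{OT1,OT2,OT3,OT4}.

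The use of Lipschitz bounds just below the critical regularity goes back to Tataru's work \cite{T} on wave maps. For Yang-Mills the closest results to ours are \eqref{KTlip} and its large data version \cite[Theorem 5.1]{OT2}. We use both as input. The interaction which prevents $s=1$, between a low frequency perturbation and a high frequency solution, is singled out in \cite{KT}. Counterexamples of this type are well known for other equations, see e.g. Koch-Tzvetkov \cite{KTz}.

\subsection{Ingredients of the proof}

We prove no new bilinear wave estimates. Instead we use that the linearized equation preserves the classical symplectic form (see e.g. \cite{CW})
\[
\omega(z,z')=\la\alpha,\eta'\ra-\la\eta,\alpha'\ra ,
\]
which puts $\HH^s$ in duality with $\HH^{1-s}$. A bound backward in time at regularity $\sigma$ is then a bound forward in time at regularity $1-\sigma$, and interpolation fills the gap. The special role of $\HH^{1/2}$ for linearized wave equations is familiar, for instance from \cite{AIT}.

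To apply this idea one has to handle the Gauss constraint and the gauge freedom, with bounds that depend only on critical norms. We do this with a projection which is symmetric with respect to $\omega$ and bounded on $\HH^s$ for $0<s<1$. The same argument then works in the Coulomb gauge and in the caloric gauge. Theorem \ref{t:large} follows from the small energy bound by localization, in the spirit of the initial data surgery of \cite{OT3}.

\subsection{Notation and conventions}

The $L^2$ pairing is also denoted by $\la\cdot,\cdot\ra$. The $P_k$ are Littlewood-Paley projections, and $\mathbf P$ is the Leray projection. We set
\begin{gather*}
H^\infty=\textstyle\bigcap_NH^N,\qquad \cR=\{\phi\in\dot H^1:\nabla\phi\in H^\infty\},\qquad \cY=H^\infty\times H^\infty,\\
\cD=\{z\in\cY:\|z\|_s<\infty\text{ for all }0<s<1\}.
\end{gather*}
By \emph{regular data} we mean $(a,e)\in\cR\times H^\infty$ with $\dv_ae=0$. They are \emph{$H^\infty$ data} if they lie in $\cY$. A solution is \emph{regular} if $A_\mu\in C(I;\cR)$ and $\p_tA_j\in C(I;H^\infty)$.

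We use the standard product estimates in $\R^4$, see \cite{BCD}:
\begin{align}
\|fg\|_{\dot H^{r_1+r_2-2}}&\lesssim\|f\|_{\dot H^{r_1}}\|g\|_{\dot H^{r_2}},&& r_1,r_2<2,\quad r_1+r_2>0,\label{prod}\\
\|fg\|_{\dot H^r}&\lesssim\|f\|_{L^\infty\cap\dot H^2}\|g\|_{\dot H^r},&&|r|<2.\label{mult}
\end{align}
If $O$ is $\G$-valued and $\nabla O\in L^4$, then $Ad(O)$ is bounded on $\dot H^r$ for $|r|\le1$. This is clear for $r=0,1$, and the rest follows by duality and interpolation. Theorem numbers in citations refer to the arXiv versions.

\subsection{Structure of the paper}

Section \ref{s:ell} contains the fixed time estimates. In Section \ref{s:proof} we state the duality principle, Proposition \ref{p:dual}, and deduce Theorem \ref{t:main}(i) from it. The proposition is proved in Section \ref{s:dual}. Sections \ref{s:sharp}, \ref{s:cal} and \ref{s:large} contain the proofs of Theorem \ref{t:main}(ii), Theorem \ref{t:caloric} and Theorem \ref{t:large}.

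\section{Elliptic bounds}\label{s:ell}

We begin with $\Delta_a$, for which similar bounds appear in \cite{OT1}, and with its Coulomb gauge counterpart $\cF_a=\dv D$.

\begin{lemma}\label{l:ell}
Let $\|a\|_{\dot H^1}\le R$. Then $\Delta_a:\dot H^1\to\dot H^{-1}$ is invertible, and
\[
\|\Delta_a^{-1}f\|_{\dot H^{r+1}}\lesssim_{R,r}\|f\|_{\dot H^{r-1}},\qquad|r|<1.
\]
If $\dv a=0$ and $R$ is below a universal constant, the same holds for $\cF_a$. If $a\in\cR$, both inverses map $\dot H^{-1}\cap H^\infty$ into $\cR$.
\end{lemma}

\begin{proof}
The diamagnetic and Sobolev inequalities give $\|\phi\|_{L^4}\lesssim\|D\phi\|_{L^2}$. Hence $\|D\phi\|_{L^2}\approx_R\|\phi\|_{\dot H^1}$, which settles $r=0$. By duality it remains to consider $0<r<1$. Let
\[
p=\frac4{3-r},\qquad m=\frac4{2-r},\qquad q=\frac4{1-r}.
\]

Suppose first that $f\in L^p\cap\dot H^{-1}$, and let $\phi=\Delta_a^{-1}f$. Kato's inequality gives $|\phi|\le(-\Delta)^{-1}|f|$, so $\|\phi\|_{L^q}\lesssim\|f\|_{L^p}$. In the equation
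\[
\Delta\phi=f-2\p^j[a_j,\phi]+[\dv a,\phi]-[a^j,[a_j,\phi]]
\]
we have $[a,\phi]\in L^m$, and the other terms on the right are in $L^p$. Thus $\nabla\phi\in L^m$. Returning to the equation we get $\|\Delta\phi\|_{L^p}\lesssim_R\|f\|_{L^p}$, and $L^p\subset\dot H^{r-1}$.

For $f\in\dot H^{r-1}\cap\dot H^{-1}$ let $\phi_0=\Delta^{-1}f$, so that $\phi_0\in L^q$ and $\nabla\phi_0\in L^m$. Then
\[
\Delta_a^{-1}f=\phi_0-\Delta_a^{-1}(\Delta_a-\Delta)\phi_0,\qquad \|(\Delta_a-\Delta)\phi_0\|_{L^p}\lesssim_R\|f\|_{\dot H^{r-1}},
\]
and the first case applies.

If $\dv a=0$ then $\cF_a-\Delta=[a^j,\p_j\,\cdot\,]$ is symmetric. By H\"older's and Sobolev's inequalities it maps $\dot H^{r+1}$ to $\dot H^{r-1}$ with norm $O(R)$ for $r=0,1$. By duality and interpolation this holds uniformly for $|r|\le1$, so $\cF_a$ is inverted by a Neumann series. The last assertion is elliptic regularity.
\end{proof}

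Now fix regular data $u=(a,e)$. For $z=(\alpha,\eta)$ we define the linearized constraint, and an operator which enforces it:
\[
\cC z=\dv_a\eta+[\alpha^j,e_j],\qquad \cL z=z-(0,D\Delta_a^{-1}\cC z).
\]
Thus $\cC\cL=0$ and $\cL(0,D\psi)=0$ for $\psi\in\cR$. From $\dv_ae=0$ and the invariance of the inner product we get
\begin{equation}\label{CG}
\cC\cG=0,\qquad\omega(\cG\phi,z)=-\la\phi,\cC z\ra,\qquad\phi\in\cR,\ z\in\cY .
\end{equation}
Finally we fix the gauge by setting
\[
\Pi z=\cL z-\cG\Delta_a^{-1}\dv_a\alpha .
\]

\begin{lemma}\label{l:Pi}
Let $\|u\|_1\le R$ and $0<s<1$.

a) The operators $\cG:\dot H^{s+1}\to\HH^s$, $\cC:\HH^s\to\dot H^{s-2}$ and $\cL,\Pi:\HH^s\to\HH^s$ are bounded in terms of $R$ and $s$. For $\cC$ and $\cL$ we may also take $s=1$.

b) $\Pi$ is a projection of $\cY$ onto $\{z\in\cY:\cC z=0,\ \dv_a\alpha=0\}$, and $\Pi\cG=0$. If $\cC z=0$ then $z-\Pi z\in\cG\cR$.

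c) For $z,w\in\cY$ we have $\omega(\Pi z,w)=\omega(\Pi z,\Pi w)=\omega(z,\Pi w)$. If $\cC z=\cC w=0$, these also equal $\omega(z,w)$.
\end{lemma}

\begin{proof}
The bound for $\cG$ follows from \eqref{prod} since $s+1<2$, and the one for $\cC$ since $s>0$. For $\cL$ and $\Pi$ we add Lemma \ref{l:ell}, with $r=s-1$ and $r=s$. Part (b) follows from the definitions and \eqref{CG}.

For (c), write $w-\Pi w=\cG\phi+(0,D\psi)$. The first term is $\omega$-orthogonal to $\Pi z$ because $\cC\Pi z=0$. So is the second, because the first component of $\Pi z$ is annihilated by $\dv_a$. This gives the first equality, and antisymmetry gives the second. The last claim follows from (b) and \eqref{CG}.
\end{proof}

Next we relate the two descriptions of the state. In any gauge, \eqref{ym} shows that $u=\Gamma(a,\dot a)$, where
\[
\Gamma(a,b)=(a,b-Da_0),\qquad a_0=\Delta_a^{-1}\dv_ab .
\]
For small Coulomb data the inverse map is
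\[
\Lambda(a,e)=(a,e+Da_0),\qquad a_0=-\cF_a^{-1}\dv e .
\]

\begin{lemma}\label{l:Gamma}
Let $0<s\le1$. Consider points of $\cR\times H^\infty$ whose differences lie in $\cY$. On sets which are bounded in $\HH^1$, the map $\Gamma$ is Lipschitz in $\HH^s$, with derivative bounded on $\HH^s$. The same holds for $\Lambda$ if $a$ is divergence free and small in $\dot H^1$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align}
\Gamma'(\alpha,\beta)&=\cL(\alpha,\beta-[\alpha,a_0]),\label{dGamma}\\
\Lambda'(\alpha,\eta)&=(\alpha,\eta+[\alpha,a_0]+DB_0),\qquad B_0=-\cF_a^{-1}\dv(\eta+[\alpha,a_0]).\label{dLambda}
\end{align}
Since $a_0$ is bounded in $\dot H^1$, we have $\|[\alpha,a_0]\|_{\dot H^{s-1}}\lesssim\|\alpha\|_{\dot H^s}$. By the two previous lemmas both derivatives are bounded on $\HH^s$, and $\|B_0\|_{\dot H^s}\lesssim\|(\alpha,\eta)\|_s$. We conclude by integrating along segments.
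\end{proof}

Lastly, let $u$ be small Coulomb data, and let $z\in\cY$ satisfy $\cC z=0$. The class $z+\cG\cR$ has exactly one element with divergence free first component, namely
\[
z^c=z+\cG\phi,\qquad\phi=-\cF_a^{-1}\dv\alpha .
\]
Since $(\Pi z)^c=z^c$ and $\Pi z^c=\Pi z$, we have
\begin{equation}\label{coul}
\|\phi\|_{\dot H^{s+1}}\lesssim\|z\|_s,\qquad\|z^c\|_s\approx\|\Pi z\|_s,\qquad0<s<1 .
\end{equation}

\section{The proof of the main result}\label{s:proof}

Let $A$ be a regular solution. With $B_0$ denoting the variation of $a_0$, the linearization of \eqref{ym} is
\begin{equation}\label{lin}
D_0z=(\eta,H_a\alpha)+\cG B_0,\qquad\cC z=0,
\end{equation}
where $H_a$ is the symmetric operator
\[
(H_a\alpha)_j=D^l(D_l\alpha_j-D_j\alpha_l)+[\alpha^l,F_{lj}].
\]
We call a solution of \eqref{lin} \emph{regular} if $z$ is locally Lipschitz in time with values in $\cY$, and $B_0$ is locally bounded with values in $\cR$. The key statement is the following. It involves no gauge condition and no smallness.

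\begin{proposition}\label{p:dual}
Let $A$ be a regular solution on $I$ with $\sup_I\|u(t)\|_1\le R$, and let $\frac12<\sigma<1$. Assume that for each $t_0\in I$, and each $\zeta\in\cD$ with $\cC\zeta=0$ at time $t_0$, there is a regular solution of \eqref{lin} with
\begin{equation}\label{hyp}
\Pi z(t_0)=\Pi\zeta,\qquad\sup_I\|z(t)\|_\sigma\le K\|\zeta\|_\sigma .
\end{equation}
Then every regular solution of \eqref{lin} satisfies
\[
\|\Pi z(t_1)\|_s\lesssim_{R,\sigma}K\|\Pi z(t_0)\|_s,\qquad 1-\sigma\le s\le\sigma,\quad t_0,t_1\in I .
\]
\end{proposition}

The next lemma lets us pass between \eqref{lin} and differences of solutions. We say that a family $A^\theta$ of regular solutions is \emph{admissible} if $A^\theta[t]-A^0[t]$ is $C^1$ in $\theta$ with values in $\cY$ at one time $t_0$, and is Lipschitz in $\theta$ with values in $\cY$, locally uniformly in $t$. In the Coulomb gauge the second condition follows from the first by Theorem A; the $L^2$ norm of $a^\theta-a^0$ is recovered by integrating in time.

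\begin{lemma}\label{l:var}
Let $A^\theta$, $0\le\theta\le1$, be admissible. For each $\theta$, any sequence $h\to0$ has a subsequence along which $h^{-1}(u^{\theta+h}(t)-u^\theta(t))$ converges weakly, for every $t$, to a regular solution $z$ of \eqref{lin} around $A^\theta$. We call $z$ a variation. If for some $t$ all variations satisfy $\|z(t)\|_s\le K$, then $\|u^1(t)-u^0(t)\|_s\le K$.
\end{lemma}

\begin{proof}
By the formula for $\Gamma$, the difference quotients of $u$ and of $a_0$ are locally bounded with values in $\cY$ and $\cR$. By \eqref{ym} the former are also uniformly Lipschitz in time. We extract a limit by the Arzel\`a-Ascoli theorem in the weak topology. As \eqref{ym} is polynomial in $(a,e,a_0)$, the limit solves \eqref{lin}.

For $w\in\cD$, the function $\theta\mapsto\omega(u^\theta(t)-u^0(t),w)$ is Lipschitz. Its derivative, where it exists, is at most $K\|w\|_{1-s}$ in absolute value. This gives the last claim.
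\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Choose $\epsilon_0$ so small that the solutions with data in $\cB(\epsilon_0)$ stay in $\cB(\epsilon_*/2)$, and that Lemma \ref{l:ell} applies to $\cF_a$ along them. Given $s$, fix $\sigma$ with $\max(\sigma_0,s,1-s)<\sigma<1$.

\step{1}{The hypothesis of Proposition \ref{p:dual}}
Let $A$ be a regular solution with data in $\cB(\epsilon_0)$, and let $t_0$ and $\zeta$ be as in the proposition. Set $v=\Lambda'\zeta^c$. This is a divergence free element of $\cY$, with $\|v\|_\sigma\lesssim\|\zeta\|_\sigma$. By \eqref{dGamma} and \eqref{dLambda} we have $\Gamma'v=\zeta^c$.

For small $h$ let $A^h$ be the solution with $A^h[t_0]=A[t_0]+hv$. By \eqref{KTlip} and Lemma \ref{l:Gamma},
\[
\sup_t\|u^h(t)-u(t)\|_\sigma\lesssim h\|\zeta\|_\sigma .
\]
A variation at $h=0$ has $z(t_0)=\zeta^c$, and so it satisfies \eqref{hyp}.

\step{2}{The linearized bound}
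Any variation in the Coulomb gauge has $\dv\alpha=0$, that is $z=z^c$. Its component $B_0$ is given by \eqref{dLambda}, and the corresponding variation of $A[t]$ is $v(t)=\Lambda'z(t)$. Proposition \ref{p:dual} and \eqref{coul} now give
\begin{equation}\label{linbound}
\sup_t\big(\|z(t)\|_s+\|v(t)\|_s+\|B_0(t)\|_{\dot H^s}\big)\lesssim_s\|z(t_0)\|_s\approx\|v(t_0)\|_s .
\end{equation}

\step{3}{Differences}
Let $v,v'\in\cB(\epsilon_0)$ belong to $\cR\times H^\infty$, with $v-v'\in\cY$. We apply Lemma \ref{l:var} and \eqref{linbound} to the segment joining them, and then Lemma \ref{l:Gamma} for $\Lambda$. This yields \eqref{main}.

For general $v,v'\in\cB(\epsilon_0)$ with $v-v'\in\HH^s$, set
\[
v_n=P_{<n}v,\qquad v_n'=v_n+(P_{<n}-P_{<-n})(v'-v).
\]
For large $n$ these data are covered by the previous case, and $\|v_n-v_n'\|_s\lesssim\|v-v'\|_s$. Since $s<\sigma<1$, both $v_n-v$ and $v_n'-v'$ tend to zero in $\HH^1\cap\HH^\sigma$. By \eqref{KTlip}, $\Phi_tv_n-\Phi_tv_n'$ converges to $\Phi_tv-\Phi_tv'$ in $\HH^\sigma$. Then \eqref{main} follows by Fatou's lemma.
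\end{proof}

\section{The symplectic form}\label{s:dual}

Let $z$ be a regular solution of \eqref{lin}. Let $z'$, $B_0'$ have the same regularity and satisfy
\[
D_0z'=(\eta',H_a\alpha'+J)+\cG B_0'
\]
for some source $J$, with no condition on $\cC z'$. When we differentiate $\omega(z,z')$, the terms with $a_0$ cancel by invariance of the inner product, and those with $H_a$ cancel by symmetry. Using \eqref{CG} we are left with
\begin{equation}\label{green}
\frac d{dt}\,\omega(z,z')=\la\alpha,J\ra-\la B_0,\cC z'\ra .
\end{equation}
In particular $\omega(z,z')$ is constant for any two regular solutions of \eqref{lin}.

\begin{proof}[Proof of Proposition \ref{p:dual}]
Fix $t_0,t_1\in I$ and $\zeta,w\in\cD$. Let $z,z'$ be any regular solutions with $\Pi z(t_0)=\Pi\zeta$ and $\Pi z'(t_1)=\Pi w$. Such solutions exist by \eqref{hyp}, applied to $\Pi\zeta$ at time $t_0$ and to $\Pi w$ at time $t_1$. By Lemma \ref{l:Pi}(c) and the conservation of $\omega$,
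\begin{equation}\label{adj}
\omega(\Pi z(t_1),w)=\omega(z,z')=\omega(\zeta,\Pi z'(t_0)).
\end{equation}
The left side does not involve $z'$, and the right side does not involve $z$. Hence this quantity depends only on $\zeta$ and $w$, and it defines a bilinear form $\beta(\zeta,w)$ on $\cD$.

Choosing $z$, respectively $z'$, as in \eqref{hyp}, and using Lemma \ref{l:Pi}(a), we obtain
\[
|\beta(\zeta,w)|\lesssim K\|\zeta\|_\sigma\|w\|_{1-\sigma},\qquad|\beta(\zeta,w)|\lesssim K\|\zeta\|_{1-\sigma}\|w\|_\sigma .
\]
Since $\cD$ is dense in $\HH^\sigma\cap\HH^{1-\sigma}$, interpolation gives
\[
|\beta(\zeta,w)|\lesssim K\|\zeta\|_s\|w\|_{1-s},\qquad1-\sigma\le s\le\sigma .
\]
Taking the supremum over $\zeta$ on the right side of \eqref{adj}, we get
\[
\|\Pi z'(t_0)\|_{1-s}\lesssim K\|w\|_{1-s}.
\]

Now let $z$ be an arbitrary regular solution. Then
\[
|\omega(\Pi z(t_1),w)|=|\omega(z,z')|=|\omega(\Pi z(t_0),\Pi z'(t_0))|\lesssim K\|\Pi z(t_0)\|_s\|w\|_{1-s},
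\]
and it remains to take the supremum over $w\in\cD$.
\end{proof}

\section{Sharpness of the range}\label{s:sharp}

Here we prove Theorem \ref{t:main}(ii). Suppose that $s\ge1$ or $s\le0$, and that $\Phi_t$ is Lipschitz in $\HH^s$ on $\cB(\epsilon)$ with constant $K$, for some $t\ne0$. By scaling and time reversal the same holds for $\Phi_1$ and $\Phi_{-1}$, and therefore for the variations. Fix $X,Y\in\g$ with $|X|=1$ and $Z:=[Y,X]\ne0$. Below, $\mathbf e_1,\mathbf e_2$ are coordinate vectors and $0\le t\le1$.

\step{1}{The background and a test wave}
Let $\chi$ be a real Schwartz function with compactly supported Fourier transform and $\|\chi\|_{L^2}=1$. Set $\chi_t=\chi(x-t\mathbf e_1)$. For large $\lambda$ consider the divergence free wave
\[
\psi=e^{-it|\nabla|}\mathbf P(e^{i\lambda x_1}\chi\,\mathbf e_2)=e^{i\lambda(x_1-t)}(\chi_t\mathbf e_2+\rho).
\]
Expanding the symbols around $\lambda\mathbf e_1$ shows that $\rho$ and $\p_t\rho$ are $O(\lambda^{-1})$ in every $H^N$. With $\kappa=\epsilon/4$ let
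\[
p=\kappa\lambda^{-1}\operatorname{Re}\psi,\qquad w=\operatorname{Im}\psi,\qquad a=pX,\qquad W=wZ .
\]
Then $a$, with $a_0=0$, is an exact Yang-Mills solution which stays in $\cB(\epsilon)$. It satisfies
\begin{equation}\label{asmall}
\|a\|_{L^4\cap L^\infty}=O(\lambda^{-1}),\qquad\|(a,e)\|_r=O(\lambda^{r-1})\quad\text{for all } r.
\end{equation}

For the free wave $W$ a direct computation gives
\begin{align*}
(H_aW-\Delta W)_j={}&\big(2p^l\p_lw_j-2w^l\p_lp_j-p^l\p_jw_l+w^l\p_jp_l\big)[X,Z]\\
&+\big(|p|^2w_j-(p\cdot w)p_j\big)[X,[X,Z]],\\
\cC(W,\p_tW)={}&(p\cdot\p_tw-w\cdot\p_tp)[X,Z].
\end{align*}
The terms $p^l\p_lw_j$, $w^l\p_lp_j$ and the cubic terms are $O(\lambda^{-1})$. In the remaining ones the oscillations cancel, as $\cos^2+\sin^2=1$. Hence, with errors measured in $L^1\cap L^\infty$,
\begin{equation}\label{sources}
\begin{split}
\p_t^2W-H_aW&=\kappa\chi_t^2[X,Z]\mathbf e_1+O(\lambda^{-1}),\\
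\cC(W,\p_tW)&=-\kappa\chi_t^2[X,Z]+O(\lambda^{-1}).
\end{split}
\end{equation}

\step{2}{A low frequency variation}
Fix, independently of $\lambda$, a real free wave
\[
b(t,x)=\operatorname{Re}\int e^{i(x\cdot\xi-t|\xi|)}\beta(\xi)\,d\xi,\qquad\beta\in C_c^\infty(\R^4\setminus0;\mathbb C^4),\quad\xi\cdot\beta=0 .
\]
Let $z$ be a variation around $a$ for which $v=(\alpha,\dot\alpha)$ has data $v(0)=b[0]Y$. By \eqref{linbound}, $v(t)$ and $B_0(t)$ are bounded in $\HH^{1/2}$ and $\dot H^{1/2}$, uniformly in $\lambda$. We claim that for each $t$,
\begin{equation}\label{weak}
v(t)\rightharpoonup b[t]Y,\qquad B_0(t)\rightharpoonup0\qquad\text{as }\lambda\to\infty .
\end{equation}

The constraint reads $\Delta_aB_0=[a^j,\dot\alpha_j]+[\alpha^j,e_j]$. Testing it against a Schwartz function $g$ and using \eqref{asmall} with $r=\frac12$, we get $\la B_0,\Delta g\ra=O(\lambda^{-1/2})$. This proves the second limit.

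For the first limit we note that $\eta=\dot\alpha-DB_0$. Let $z'=(\alpha',\dot\alpha'-DB_0')$ be another pair of this form, with $v'=(\alpha',\dot\alpha')$ divergence free. Then
\begin{equation}\label{corr}
\omega(z,z')-\omega(v,v')=\la[a,B_0],\alpha'\ra-\la\alpha,[a,B_0']\ra=O(\lambda^{-1})\big(\|v'\|_{1/2}+\|B_0'\|_{\dot H^{1/2}}\big).
\end{equation}
Take $z'=W'[t]$ and $B_0'=0$, where $W'$ is any fixed $\g$-valued wave of the same type as $b$. By \eqref{asmall} and \eqref{mult}, both $J$ and $\cC z'$ in \eqref{green} are $O(\lambda^{-1/2})$ in $\dot H^{-1/2}$. Therefore
\[
\omega(v(t),W'[t])\to\omega(b[0]Y,W'[0])=\omega(b[t]Y,W'[t]),
\]
and \eqref{weak} follows.

\step{3}{The high frequency output}
Now we take $z'=W[t]$ in \eqref{green}. By \eqref{sources},
\[
\frac d{dt}\,\omega(z,W[t])=\kappa\int\chi_t^2\,\la\alpha_1+B_0,[X,Z]\ra\,dx+O(\lambda^{-1}).
\]
For large $\lambda$ we have $\omega(v(0),W[0])=0$, because the Fourier supports are disjoint. The error in \eqref{corr} is $O(\lambda^{-1/2})$, and $\la Y,[X,Z]\ra=|Z|^2$. So \eqref{weak} and dominated convergence give
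\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\omega(v(1),W[1])=\kappa|Z|^2\int_0^1\!\!\int\chi_t^2\,b_1\,dx\,dt .
\end{equation}

\step{4}{The contradiction}
Let $r=\max(s,1-s)\ge1$. We claim that
\begin{equation}\label{upper}
|\omega(v(1),W[1])|\le K\|b[0]Y\|_r\|W[1]\|_{1-r}+O(\lambda^{-1/2}).
\end{equation}
If $s\ge1$, this is the Lipschitz bound for $\Phi_1$. If $s\le0$, let $z'$ be a variation with $v'(1)=W[1]$. By \eqref{linbound}, \eqref{corr} and the conservation of $\omega$,
\[
\omega(v(1),W[1])=\omega(v(0),v'(0))+O(\lambda^{-1/2}),
\]
and we use the Lipschitz bound for $\Phi_{-1}$.

For large $\lambda$ we have $\|W[1]\|_{1-r}\lesssim\lambda^{1-r}$, with a constant independent of $\chi$. We let $\lambda\to\infty$ in \eqref{upper}, use \eqref{limit}, and then rescale $\chi$ so that $\chi^2\to\delta_0$. The outcome is
\begin{equation}\label{false}
\Big|\int_0^1b_1(t,t\mathbf e_1)\,dt\Big|\lesssim\|b[0]\|_1\lesssim\||\xi|\beta\|_{L^2}
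\end{equation}
for all $b$ as above; if $r>1$, the left side is even zero. The integral equals $\operatorname{Re}\int\beta_1m\,d\xi$, where
\[
m(\xi)=\int_0^1e^{it(\xi_1-|\xi|)}dt,\qquad|m(\xi)|=\frac{2\,|\sin\frac12(|\xi|-\xi_1)|}{|\xi|-\xi_1}.
\]
Thus \eqref{false} implies that $|\xi|^{-1}m(\xi)\mathbf P(\xi)\mathbf e_1\in L^2(\R^4)$. But in the region $|\xi_1|\le|\xi|/2$ the square of this function is comparable to $|\xi|^{-4}\sin^2\frac12(|\xi|-\xi_1)$, which is not integrable. \qed

\section{The caloric gauge}\label{s:cal}

A connection $a\in\dot H^1$ is \emph{caloric} if its Yang-Mills heat flow $\p_\tau a_j=D^lF_{lj}$ is global, with $F\in L^3_{\tau,x}$, and converges to zero. We consider energies at most $E_1<2E_{GS}$, and all constants may depend on $E_1$. We use the following results of Oh and Tataru.

\smallskip

\textbf{(O1)} \cite[Theorems 1.4, 1.6, 1.7, 1.11]{OT2}. Any data $\tilde u\in\HH^1$ have a caloric representative $u$, obtained by a gauge transformation $O$, and $\|a\|_{\dot H^1}\lesssim1$. Up to constant conjugations, the caloric pair $(a,\dot a)\in\HH^1$ depends continuously on $\tilde u\in\HH^1$. For $H^\infty$ data, $O$ is fixed by requiring $O\to I$ at infinity. Then $O\in\dot H^2\cap C^0$ and $(a,\dot a)\in H^N\times H^{N-1}$ are $C^1$ functions of $\tilde u\in H^N\times H^{N-1}$. The caloric connections form a $C^1$ submanifold of a Banach space which contains $H^2$.

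\smallskip

\textbf{(O2)} \cite[Definition 1.8, Theorem 1.9]{OT2}. The $L^2$ tangent space $T_a$ of this manifold consists of the $b\in L^2$ for which the solution of $\p_\tau B=H_{a(\tau)}B$, $B(0)=b$, tends to zero. For each $w\in L^2$ there is a unique $\phi\in\dot H^1$ with $w+D\phi\in T_a$.

\smallskip

\textbf{(O3)} \cite{OT1}, see also \cite[Section 3.1]{OT2}. The heat flow of a caloric connection satisfies $\|P_ka(\tau)\|_{\dot H^1}\lesssim c_k(1+4^k\tau)^{-2}$, with $\|c\|_{\ell^2}\lesssim1$.

\smallskip

\textbf{(O4)} \cite[Threshold Theorem]{OT4}. Caloric solutions are global and have finite $S^1$ norm. Regular data give regular solutions, with Lipschitz dependence in $\HH^1\cap\HH^N$ locally in time.

\smallskip

\textbf{(O5)} \cite[Theorems 1.13(4) and 5.1]{OT2}. There are $\sigma_1<1$ and $\delta_0>0$ with the following property. If the caloric solutions $A,A'$ have $S^1[I]$ norms at most $M$, and $t_0\in I$, then
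\begin{align}
\|A-A'\|_{S^\sigma[I]}&\lesssim_{M,\sigma}\|u(t_0)-u'(t_0)\|_\sigma,\qquad\sigma_1<\sigma<1,\label{OTlip}\\
\|P_kA\|_{S^1[I]}&\lesssim_M\sum_j2^{-\delta_0|j-k|}\|P_jA[t_0]\|_1 .\label{OTenv}
\end{align}

\smallskip

The norms here refer to the spatial components. We only need to know that $\|A\|_{S^\sigma}^2\approx\sum_k4^{(\sigma-1)k}\|P_kA\|_{S^1}^2$, and that this controls $\sup_t\|A[t]\|^2_\sigma$. By (O4), a $C^1$ curve of caloric pairs $(a,\dot a)\in\cY$ generates an admissible family. On a compact interval $I$ the $S^1[I]$ norm is continuous along such a family, by (O4) and the linear estimate for $\Box$ in $S^1[I]$.

The next lemma replaces \eqref{coul}. The formula for $\phi$ in its proof comes from \cite{OT1}.

\begin{lemma}\label{l:cal}
Let $u$ be caloric $H^\infty$ data, and let $z\in\cY$ satisfy $\cC z=0$ and $\alpha\in T_a$. Then $\|z\|_s\lesssim\|\Pi z\|_s$ for $0<s<1$.
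\end{lemma}

\begin{proof}
Write $z=\Pi z+\cG\phi$, and let $w$ be the first component of $\Pi z$. Then $\phi$ is the function associated to $w$ in (O2). By Lemma \ref{l:Pi}(a) it suffices to prove that $\|\phi\|_{\dot H^{s+1}}\lesssim\|w\|_{\dot H^s}$.

In this proof $a=a(\tau)$ is the heat flow. Let $m(\tau)=\|a(\tau)\|_{L^\infty\cap\dot H^2}$. By (O3), Bernstein's inequality and Schur's test, $\|m\|_{L^2}\lesssim1$. We solve
\[
\p_\tau W=H_aW+D\dv_aW=:\Delta W+VW,\qquad W(0)=w .
\]
The expression $VW$ consists of terms of the form $a\nabla W$, $(\nabla a)W$ and $a\,a\,W$. For $r\in\{0,s\}$, the bounds \eqref{prod} and \eqref{mult} give
\[
\|VW\|_{\dot H^r}+\|[a^j,W_j]\|_{\dot H^{r+1}}\lesssim m\|W\|_{\dot H^{r+1}} .
\]
The energy estimate in $\dot H^r$ and Gronwall's inequality then show that
\[
\|W\|_{L^\infty\dot H^r\cap L^2\dot H^{r+1}}+\|VW\|_{L^1\dot H^r}+\|[a^j,W_j]\|_{L^1\dot H^{r+1}}\lesssim\|w\|_{\dot H^r}.
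\]
By Duhamel's formula, $W(\tau)\to0$ in $\dot H^r$. Therefore
\[
\varphi(\tau):=\int_\tau^\infty\dv_aW\,d\tau'=-\Delta^{-1}\dv\Big(W(\tau)+\int_\tau^\infty VW\,d\tau'\Big)+\int_\tau^\infty[a^j,W_j]\,d\tau'
\]
is bounded in $\dot H^{r+1}$ by $\|w\|_{\dot H^r}$, and tends to zero in that space.

Gauge covariance gives $H_aD\varphi=[\p_\tau a,\varphi]$. It follows that $B=W+D\varphi$ solves $\p_\tau B=H_aB$, and it tends to zero in $L^2$. Hence $w+D\varphi(0)\in T_a$, and $\phi=\varphi(0)$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:caloric}]
Let $E_1=E/2+E_{GS}$, and fix $\sigma$ with $\max(\sigma_1,s,1-s)<\sigma<1$.

\step{1}{Curves of caloric data}
Let $\tilde u^\theta$ be a $C^1$ curve of $H^\infty$ data, bounded in $\HH^1$ and with energy at most $E_1$. Let $u^\theta$ be its caloric representative. Then
\[
\p_\theta u^\theta=Ad(O)\p_\theta\tilde u^\theta+\cG\phi,\qquad\phi=-\p_\theta O\,O^{-1}.
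\]
Here $D\phi\in H^\infty$ and $\phi$ vanishes at infinity, so $\phi\in\cR$ by the diamagnetic inequality. Also $\nabla O\,O^{-1}=Ad(O)\tilde a-a$ is bounded in $L^4$. Applying $\Pi$ and Lemma \ref{l:cal}, we obtain
\begin{equation}\label{curve}
\|\p_\theta u^\theta\|_r\lesssim_r\|\p_\theta\tilde u^\theta\|_r,\qquad0<r<1 .
\end{equation}

\step{2}{The linearized bound}
Let $A$ be a caloric solution with $H^\infty$ data and energy below $E_1$. Let $I$ be compact, with $\|A\|_{S^1[I]}\le M+1$. Given $t_0$ and $\zeta$ as in Proposition \ref{p:dual}, set
\[
\tilde u^h=\Gamma(u(t_0)+h\zeta).
\]
By \eqref{dGamma} the derivative of this curve at $h=0$ is $\cL\zeta=\zeta$. For small $h$ the corresponding caloric solutions have $S^1[I]$ norm at most $M+2$. Combining \eqref{curve}, \eqref{OTlip} and Lemma \ref{l:Gamma}, we get
\[
\sup_I\|u^h(t)-u(t)\|_\sigma\lesssim_Mh\|\zeta\|_\sigma .
\]
So a variation at $h=0$ satisfies \eqref{hyp}, with $K$ independent of $I$.

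For any caloric variation, $\alpha(t)$ is a weak limit of difference quotients in a $C^1$ submanifold, and therefore it lies in $T_{a(t)}$. By Proposition \ref{p:dual} and Lemma \ref{l:cal}, all caloric variations around $A$ satisfy
\begin{equation}\label{callin}
\sup_I\|z(t)\|_s\lesssim_{s,M}\|z(t_0)\|_s .
\end{equation}

\step{3}{$S^1$ bounds near $u$}
From now on $A$ is the solution with the data $u$ in the theorem. We claim that if $\tilde u$ are $H^\infty$ data with $\|\tilde u-u\|_{\HH^1\cap\HH^s}\le\delta_1$, and $\delta_1$ is small, then their caloric solution has $S^1[I]$ norm at most $M+1$ for every compact $I\ni0$.

We join $u$ to $\tilde u$ by $\tilde u^\theta=\Gamma(u+\theta(\tilde u-u))$, and denote by $A^\theta$ the caloric solutions. By Lemma \ref{l:Gamma} this curve stays within $O(\delta_1)$ of $u$ in $\HH^1$, and by \eqref{curve} we have $\|u^\theta-u\|_\sigma\lesssim\delta_1$.

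Suppose that $\|A^\theta\|_{S^1[I]}\le M+2$. We use \eqref{OTlip} at frequencies below $2^k$ and \eqref{OTenv} above. This gives
\[
\|A^\theta-A\|_{S^1[I]}\lesssim_M2^{(1-\sigma)k}\delta_1+\gamma_k+o(1).
\]
Here $\gamma_k\to0$ is the $\ell^2$ tail of the right side of \eqref{OTenv} for $A[0]$. The term $o(1)$ tends to zero with $\delta_1$, by the continuity in (O1), since \eqref{OTenv} is unaffected by constant conjugations. Choosing first $k$ and then $\delta_1$, independently of $I$, we get $\|A^\theta\|_{S^1[I]}\le M+1$. The claim follows by continuity in $\theta$.

\step{4}{Conclusion}
Consider the curve $\tilde u^\theta=\Gamma((1-\theta)u'+\theta u'')$. If $\delta\ll\delta_1$, then Step 3 applies at each of its points. Its endpoints are already caloric, so its caloric representative joins $u'$ to $u''$. By Lemma \ref{l:Gamma} and \eqref{curve} we have $\|\p_\theta u^\theta\|_s\lesssim\|u'-u''\|_s$. Now \eqref{callin} and Lemma \ref{l:var} give the desired bound on $I$, with a constant independent of $I$.
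\end{proof}

\section{Arbitrary energy and topological class}\label{s:large}

We first record two properties of the covariant norms, for $|r|\le1$. If $\zeta_i$, $i\in\Z^4$, are the translates of a test function, then
\begin{equation}\label{loc1}
\sum_i\|\zeta_if\|_{H^r_a}^2\lesssim\|f\|_{H^r_a}^2,\qquad\Big\|\sum_i\zeta_if_i\Big\|_{H^r_a}^2\lesssim\sum_i\|f_i\|_{H^r_a}^2 .
\end{equation}
In a gauge where $a$ is bounded in $L^4$ on the support of a test function $\zeta$,
\begin{equation}\label{loc2}
\|\zeta f\|_{H^r_a}\lesssim\|f\|_{\dot H^r},\qquad\|\zeta f\|_{\dot H^r}\lesssim\|f\|_{H^r_a}.
\end{equation}
All four bounds are immediate for $r=0,1$. In each line the two bounds are dual to each other, which gives $r=-1$, and then we interpolate.

We also need to solve the constraint without changing the data near the origin. The next lemma is a simple case of a construction in \cite{OT3}.

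\begin{lemma}\label{l:div}
Let $r\in\{0,s-1\}$ and $\rho\in\{10,30\}$. Let $a\in C_c^\infty$ be small in $\dot H^1$, depending on $s$. If $h$ is smooth and supported in $\{3\rho\le|x|\le100\}$, then there is $\beta\in H^\infty$ with
\[
\dv_a\beta=h,\qquad\beta=0\ \text{ for }|x|<\rho,\qquad\|\beta\|_{\dot H^r}\lesssim\|h\|_{\dot H^{r-1}} .
\]
\end{lemma}

\begin{proof}
By a fixed partition of unity and \eqref{mult}, we may assume that $h$ is supported in a half space $\{x\cdot\nu>\rho\}$, where $\pm\nu$ is a coordinate vector. Let $K(x)=x|x|^{-4}k(x/|x|)$, where $k$ is smooth, has integral one on the sphere, and is supported where $x\cdot\nu>0$.

Then $\dv K=\delta_0$. Convolution with $K$ is a multiplier of order $-1$, and it preserves support in the half space. By \eqref{prod}, the equation $g+[a^j,K_j*g]=h$ can be solved by a Neumann series in $\dot H^{r-1}$. The equation shows that $g$ is smooth and compactly supported, and we take $\beta=K*g$.
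\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
For any smooth $\phi$, the pair $z=\cG\phi$, $B_0=D_0\phi$ solves \eqref{lin}. We may therefore assume that $B_0=0$, and we may still add $\cG\phi$ to the data at time $t_0=0$. By iteration it suffices to prove that
\begin{equation}\label{onestep}
[z(t)]_s\lesssim\|z(0)\|_{H^s_a\times H^{s-1}_a},\qquad|t|\le1 .
\end{equation}
Fix a test function $\chi$ supported in $|x|<100$ and equal to $1$ for $|x|\le90$, and a second one $\tilde\chi$ equal to $1$ on the support of $\chi$. For $i\in\Z^4$ let $m_i$ be the $H^s_a\times H^{s-1}_a$ norm of $\tilde\chi(\cdot-i)z(0)$. By \eqref{loc1}, the $\ell^2$ norm of $(m_i)$ is controlled by the right side of \eqref{onestep}.

\step{1}{Localizing the data}
Fix $i$ and move it to the origin. By Uhlenbeck's lemma \cite{U} there is a smooth gauge on $\{|x|<200\}$ in which $\|a\|_{H^1}\lesssim\epsilon_1$. Let $\bar a=\chi a$. We correct $\chi e$ using Lemma \ref{l:div} with $r=0$, $\rho=30$ and $h=-\dv_{\bar a}(\chi e)$. This gives $H^\infty$ data $\bar u=(\bar a,\bar e)$ with $\|\bar u\|_1\lesssim\epsilon_1$, which agree with $u(0)$ for $|x|<30$.

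The linearized constraint at $\bar u$, applied to $\chi z(0)$, vanishes for $|x|<30$. We correct the second component of $\chi z(0)$ using the lemma with $r=s-1$ and $\rho=10$. In view of \eqref{loc2} and Lemma \ref{l:Pi}(a), we obtain $\bar z\in\cY$ with
\[
\cC\bar z=0,\qquad\bar z=z(0)\ \text{ for }|x|<10,\qquad\|\bar z\|_s\lesssim m_i .
\]

\step{2}{Local solutions}
We put $\bar u$ in the Coulomb gauge on $\R^4$, see \cite[Proposition 2.1]{KT}. The result is regular, and the gauge transformation has small gradient in $L^4$, so the bound for $\bar z$ is preserved. Let $A^i$ be the resulting global solution. Let $z^i$, $B_0^i$ be a variation around it with data
\[
z^i(0)=\bar z^c=\bar z+\cG\phi^i(0).
\]
These are smooth, by the equations, and \eqref{coul} and \eqref{linbound} give
\begin{equation}\label{zi}
\|\phi^i(0)\|_{\dot H^{s+1}}+\sup_t\big(\|z^i(t)\|_s+\|B_0^i(t)\|_{\dot H^s}\big)\lesssim m_i .
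\end{equation}

In the temporal gauge, smooth solutions of \eqref{ym} and of \eqref{lin} are determined by their data within domains of dependence. Hence $A^i$ is gauge equivalent to $A$ in the cone $|x-i|<10-|t|$, and we identify the two there. We extend $\phi^i$ by solving $D_0\phi^i=B_0^i$. Then $z^i-\cG\phi^i$ solves \eqref{lin} with $B_0=0$, and it has the same data as $z$. So
\[
z^i=z+\cG\phi^i\qquad\text{in the cone.}
\]
Since $|\p_t|\phi^i||\le|B_0^i|$, the bound \eqref{zi} and Sobolev embeddings give
\begin{equation}\label{phii}
\|\phi^i(t)\|_{L^2(|x-i|<9)}+\|\alpha^i(t)\|_{L^2(|x-i|<9)}\lesssim m_i,\qquad|t|\le1 .
\end{equation}

\step{3}{Patching}
Let $\zeta_i$ be a partition of unity by translates of a test function supported in $|x|<2$. At time $t$ set $\phi=\sum_i\zeta_i\phi^i$. Since $\sum_i\nabla\zeta_i=0$,
\[
z+\cG\phi=\sum_i\zeta_iz^i+\Big(\sum_{i,k}\zeta_k\nabla\zeta_i\,(\phi^i-\phi^k),\,0\Big).
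\]
The first sum is bounded in $H^s_a\times H^{s-1}_a$ by $(\sum m_i^2)^{1/2}$, by \eqref{loc1}, \eqref{loc2} and \eqref{zi}. In the second sum only terms with $|i-k|<4$ occur, and on their supports $D(\phi^i-\phi^k)=\alpha^i-\alpha^k$. By \eqref{phii} each such term is $O(m_i+m_k)$ in $H^1_a$. The supports have bounded overlap and $H^1_a\subset H^s_a$, so \eqref{onestep} follows.
\end{proof}

\end{document}
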